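# Evaporation of Many-Body Droplets after a Super-Tonks-Girardeau Quench in the Extended Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-bound bosons on a chain with nearest-neighbor attraction after the on-site coupling is switched from $U$ to $-U$. Evaporation after this quench was previously derived for two atoms, simulated for up to eight, and argued from an approximate functional for more. We prove it for the full Hamiltonian and for all times. The proof covers every $N\ll\sqrt{U/J}$ across the liquid window, and reaches $N\ll(U/J)^{4/7}$ near the onset of binding. All but a small fraction of the adjacent pairs disappear, and the cloud expands with a velocity that we give explicitly. We also locate the onset of self-binding exactly, for every $N$ and every $U>0$.

## I. Introduction

A one-dimensional Bose gas quenched from strong repulsion to strong attraction does not collapse. It enters the metastable super-Tonks-Girardeau (sTG) state [2,3], whose lifetime is sensitive to weak non-local forces [4,5]. On a lattice, non-local attraction and superexchange also produce a liquid between the gas and a self-bound Mott insulator [6].

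Marciniak et al. [1] found that this liquid expands after the sTG quench, although every interaction is then attractive. Their explanation is that the initial state has no *superpartner*, meaning no similar eigenstate of the final Hamiltonian. They solved the case $N=2$ and simulated $N\le8$ for short times. Larger systems were treated with a local density approximation that excludes collapse by construction. The later studies of related quenches known to us are numerical [7].

Here we control the many-body evolution itself. The usual tools are positive commutators [10] and the pseudo-conformal law [11]. They rely on dilations, which are a known source of difficulty for $N$ particles with non-quadratic dispersion [12]. Our main new step is a lattice dilation of the *gaps between consecutive atoms*, whose commutator with the Hamiltonian is bounded and explicit. Gap coordinates are familiar from exclusion processes [13], as is the Bochner-type identity that we use [14].

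Section II gives the model, the boundary of the gas and the main result. Section III explains the mechanism for two atoms. Sections IV and V treat $N$ atoms, and Sec. VI applies the estimates to the quench.

## II. Model and phase diagram

We consider $N\ge2$ bosons on an infinite chain and measure energies from the free threshold:

$$
H^\pm=2JN-J\sum_j(b_j^\dagger b_{j+1}+\text{h.c.})\pm U\mathcal P+V\sum_jn_jn_{j+1}. \tag{1}
$$

Here $U>0$ and $\mathcal P=\frac12\sum_jn_j(n_j-1)$. The quench is $H^+\to H^-$.

As in the two-atom analysis of Ref. [1], we work at total quasi-momentum $K=0$. This sector contains the bottom of the spectrum, because all hopping amplitudes are nonpositive. With ordered positions $x_1\le\dots\le x_N$, a state is a function of the gaps $r_m=x_{m+1}-x_m\ge0$.

### A. Boundary of the gas

**Result 1.** *For every $N\ge2$ and $U>0$, $H^+$ has negative spectrum if and only if*

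$$
V<V_c=-\frac{2JU}{U+4J}. \tag{2}
$$

The value $V_c$ is the known two-body threshold [1,8]. Morera et al. [6] observed numerically, for dipolar tails, that the liquid appears at the two-body threshold.

To prove the result, set $V=V_c$, $\theta=U/4J$ and $s=(1+\theta)^{-1}$. Then $H^+/J$ is a sum over bonds of

$$
h=k+l-b_1^\dagger b_2-b_2^\dagger b_1+\theta[k(k-1)+l(l-1)]-2\theta s\,kl,
$$

where $k=n_1$ and $l=n_2$. Put $\alpha=(1+\theta l)^{-1}$, $\beta=(1+\theta k)^{-1}$ and $O=(1+\theta k)b_1-(1+\theta l)b_2$. Expanding gives

$$
h=O^\dagger\alpha\beta\,O+\theta^2kl\big\{(k-1)\alpha+(l-1)\beta-s[(k-1)\beta+(l-1)\alpha]\big\}. \tag{3}
$$

For $k,l\ge1$ the braces are nonnegative, since $(k-l)(\alpha-\beta)\ge0$ and $s<1$. Hence $H^+\ge0$ at $V_c$, and also for larger $V$.

For $V<V_c$ two atoms bind (Sec. III). Placing the other atoms far away in broad wave packets gives a negative energy.

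### B. Outcome of the quench

We call a normalized state *self-bound* if it has finite radius and lies in the negative spectral subspace of $H^+$. Section VI C shows that the ground state is of this kind when $V_c-V$ exceeds a constant times $NJ^3/U^2$.

We follow two observables. The first is the number $\mathcal C$ of gaps with $r_m\le1$, which counts consecutive atoms on the same or adjacent sites. The second is the radius $\sigma$, defined by

$$
N\sigma^2=\langle F\rangle,\qquad F=N+\sum_i\bar x_i^2,
$$

where $\bar x_i$ is measured from the center of mass. The constant $N$ is added for convenience.

Fix $\varepsilon\in(0,1)$ and assume

$$
-2J-(8-\varepsilon)J^2/U\le V<V_c. \tag{4}
$$

For large $U$, this window contains the whole liquid range $-2J<V<V_c$ and the weakly bound insulator. For a self-bound state $\psi_0$, define

$$
\eta=N^2\frac{V_c-V}{J}+N^3\frac{J^2}{U^2}+\frac{NJ}{U}\frac{\langle\mathcal C^2\rangle_0}{\langle\mathcal C\rangle_0}, \tag{5}
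$$

$$
E_*=\langle H^+\rangle_0+\frac{16J^2}{U}\langle\mathcal C\rangle_0,\qquad v_*=2\sqrt{\frac{JE_*}{N}},\qquad t_0=\frac{\sigma(0)}{v_*}. \tag{6}
$$

**Result 2.** *There are constants $\eta_0,C>0$, depending only on $\varepsilon$, such that the following holds if $\eta\le\eta_0$. The energy $E_*$ is positive, and for all $t\ge t_0$ the state $e^{-iH^-t}\psi_0$ satisfies*

$$
\frac{\langle\mathcal C\rangle_t}{\langle\mathcal C\rangle_0}\le C\Big(\eta^{1/4}+\frac{t_0}{t}\Big), \tag{7}
$$

$$
\Big|\frac{\sigma(t)}{v_*t}-1\Big|\le C\Big(\eta^{1/4}+\frac{t_0}{t}\Big)^{1/2}. \tag{8}
$$

*The total weight of $\psi_0$ on all normalizable $K=0$ eigenstates of $H^-$ is at most $C\eta^2$. Moreover, every self-bound state has $\eta\le C\lambda^{1/4}$ when*

$$
\lambda=N^6\frac{J(V_c-V)}{U^2}+N^7\frac{J^4}{U^4} \tag{9}
$$

*is sufficiently small.*

Thus the whole window (4) is covered for $N\ll\sqrt{U/J}$, and its upper end for $N\ll(U/J)^{4/7}$. The quench lowers the mean energy, so $\langle H^-\rangle_0<0$. The expansion is nevertheless governed by the positive energy $E_*$.

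From now on $J=1$, and we write

$$
u=1/U,\qquad a=V+2,\qquad a_\pm=\max(\pm a,0),\qquad g=a+8u.
$$

In the window (4), $|a|\le8u$ and $g\ge\varepsilon u$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\varepsilon$.

## III. Two atoms

Minimizing over the amplitude at $r=0$, the quadratic form of $H^+$ becomes

$$
2\sum_{r\ge1}|\psi(r+1)-\psi(r)|^2+\Big(V+2-\frac8{U+4}\Big)|\psi(1)|^2. \tag{10}
$$

The contact coefficient equals $V-V_c$. When it is negative, a slowly decaying exponential has negative energy, which completes the proof of Result 1.

Reversing $U$ changes the coefficient from about $a-8u$ to about $g=a+8u$. In the window (4), the quench therefore turns a weak attraction into a weak repulsion. For $g$ negative and of order $u$, the two-atom superpartner of Ref. [1] exists. So the number 8 in (4) cannot be increased.

The rest of the paper shows that this effective repulsion controls the $N$-body dynamics for all times.

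## IV. Many atoms in gap coordinates

### A. Hard-core configurations

Let $P$ project on configurations with all $r_m\ge1$, and let $Q=1-P$. Define $(\hat S_m\psi)(r)=\psi(r+e_m)$ and $\hat S_0=\hat S_N=1$.

On the range of $P$, put $S_m=P\hat S_mP$ and let $P_m$ project on $r_m=1$. Terms containing $P_0$ or $P_N$ are omitted throughout. Operators for different gaps commute, and

$$
S_mS_m^\dagger=1,\qquad S_m^\dagger S_m=1-P_m,\qquad S_mP_m=0. \tag{11}
$$

Set $\partial_m=S_m-1$ and $\nabla_i=S_{i-1}-S_i$, so that $\nabla_i$ is the difference across a hop of atom $i$. Equation (11) and $\partial_m=-\sum_{l\le m}\nabla_l$ give, for any vector $\chi$ and bounded operator $O$,

$$
\begin{gathered}
\|P_m\chi\|^2\le\|\partial_m^\dagger\chi\|^2=-2\,\mathrm{Re}\langle\chi,\partial_m\chi\rangle\le2\|\chi\|\,\|\partial_m\chi\|,\\
\|O\partial_m\chi\|^2\le N\sum_l\|O\nabla_l\chi\|^2 .
\end{gathered}\tag{12}
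$$

The hard-core block of the Hamiltonian is

$$
PH^\pm P=\mathcal T+aD,\qquad \mathcal T=\sum_{i=1}^N\nabla_i^\dagger\nabla_i,\qquad D=\sum_mP_m. \tag{13}
$$

For a state $\psi$, write $\varphi=P\psi$ and $q=Q\psi$, and define

$$
T=\langle\varphi,\mathcal T\varphi\rangle,\qquad d=\langle\varphi,D\varphi\rangle,
$$

$$
Z=\sum_{i,l}\|\nabla_i\nabla_l\varphi\|^2,\qquad Y=\sum_l\langle\nabla_l\varphi,D\nabla_l\varphi\rangle .
$$

### B. Multiply occupied sites

The block $B=QH^\pm P$ creates one doubly occupied site. Identify a configuration whose only zero gap is $r_m$ with the hard-core configuration in which $r_m=1$. The $m$th component of $B$ is then

$$
B_m=-\sqrt2\,P_m(S_{m-1}^\dagger+S_{m+1}^\dagger). \tag{14}
$$

Hence $B^\dagger B=2\sum_mP_mM_m$, where $M_m=2+S_{m-1}S_{m+1}^\dagger+S_{m+1}S_{m-1}^\dagger$. Since $M_m\ge2-(\nabla_m+\nabla_{m+1})^\dagger(\nabla_m+\nabla_{m+1})$, we have

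$$
4D-8\mathcal T\le B^\dagger B\le8D. \tag{15}
$$

In the full space, the hopping term is $-\sum_i(\hat S_{i-1}^\dagger w_i\hat S_i+\text{h.c.})$. The Bose factor $w_i$ depends only on which gaps vanish, and it is at most $2+\mathcal P$ of the initial configuration.

It follows that $H_{QQ}^\pm=QH^\pm Q=\pm U\mathcal P+L$ with $\|L\mathcal P^{-1}\|\lesssim N$. For small $Nu$, a Neumann series gives $\|\mathcal P(H^\pm_{QQ})^{-1}\|\le2u$, and $H^+_{QQ}$ is positive.

For any $\psi$ we have $q=(H^\pm_{QQ})^{-1}(QH^\pm\psi-B\varphi)$. With $\kappa=\|H^\pm\psi\|$, this gives

$$
\|\mathcal Pq\|\lesssim u(\sqrt d+\kappa),\qquad \|q\pm uB\varphi\|\lesssim Nu^2\sqrt d+u\kappa. \tag{16}
$$

Let $H^\pm_{\rm eff}=\mathcal T+aD\mp uB^\dagger B$ be the usual superexchange Hamiltonian [9]. Using (16) and $\|B\|^2\le8N$,

$$
\|PH^\pm\psi-H^\pm_{\rm eff}\varphi\|\lesssim N^{3/2}u^2\sqrt d+\sqrt N\,u\kappa, \tag{17}
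$$

$$
|\langle\psi,H^\pm\psi\rangle-\langle\varphi,H^\pm_{\rm eff}\varphi\rangle|\lesssim Nu^2d+u\kappa\sqrt d+u\kappa^2. \tag{18}
$$

We never evolve with $H_{\rm eff}$. We apply these bounds to the exact state at each instant, so their errors do not accumulate in time.

## V. Low-energy dynamics of the attractive system

In this section $H=H^-$, condition (4) holds, and $\psi$ is normalized with $E=\langle H\rangle$. We let $\eta$ be any sufficiently small number such that

$$
Nu+N^2a_-+N^4u^3\le\eta,\qquad N\|H\psi\|^2\le\eta|E|. \tag{19}
$$

These conditions are conserved in time. We write $\delta=\eta^{1/4}$, $\mathcal E=T+ud$ and $\Lambda=\mathcal E+|E|$.

### A. Smoothness of the state

Let $\nu_m=\nabla_{m+1}-\nabla_m$. Commuting $\nabla_i$ past $\nabla_l^\dagger$ with (11) gives the Bochner identity

$$
\|\mathcal T\varphi\|^2=Z+\sum_m\|P_m\nu_m\varphi\|^2. \tag{20}
$$

For $W=a_+D+uB^\dagger B$, one has

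$$
\langle\mathcal T\varphi,W\varphi\rangle=\sum_i\langle\nabla_i\varphi,W\nabla_i\varphi\rangle+\sum_m\langle\nu_m\varphi,[S_m,W]\varphi\rangle,
$$

$$
[S_m,W]=P_m\big\{-(a_++2uM_m)S_m+2u(P_{m+1}S_{m+2}+P_{m-1}S_{m-2})\big\}.
$$

Since $\|P_mS_m\varphi\|\le\|P_m\varphi\|+\|\nabla_m\varphi\|$, we get $\sum_m\|[S_m,W]\varphi\|^2\lesssim u\mathcal E$.

The commutator has $P_m$ on its left, so it can be absorbed by the last term of (20). Together with (15), this yields

$$
\|(\mathcal T+W)\varphi\|^2\ge(1-16u)Z+8uY-Cu\mathcal E .
$$

Now $\mathcal T+W=H_{\rm eff}^-+a_-D$ and $\|D\varphi\|^2\le Nd$. Equations (17) and (19) therefore imply

$$
N(Z+uY)\lesssim\eta\Lambda. \tag{21}
$$

Combining this with (12), we find that each of the sums

$$
\sum_i\|\partial_k\nabla_i\varphi\|^2,\quad\sum_i\|\partial_k^\dagger\nabla_i\varphi\|^2,\quad u\sum_m\|P_m\partial_m\varphi\|^2,\quad u\sum_m\|\partial_{m\pm1}^\dagger P_m\varphi\|^2 \tag{22}
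$$

is $O(\delta^2\Lambda)$, for $k=i-1$ or $k=i$.

In particular, $B_m\varphi=-2\sqrt2P_m\varphi$ up to an error controlled by (22). Hence $u\|B\varphi\|^2=8ud+O(\delta\Lambda)$, and (18) gives $E=T+gd+O(\delta\Lambda)$.

Since $T+gd\ge\varepsilon\mathcal E$, the case $E\le0$ would force $E=\mathcal E=0$. That implies $\varphi=0$ and, by (16), $q=0$, which is impossible. Therefore

$$
E>0,\qquad \mathcal E\asymp E,\qquad E=T+gd+O(\delta E). \tag{23}
$$

### B. Virial identity

We define the generator of gap dilations by

$$
G=\sum_{m=1}^{N-1}\big(r_m\hat S_m-\hat S_m^\dagger r_m\big). \tag{24}
$$

It is anti-Hermitian and never opens or closes a zero gap. It thus commutes with $P$, $\mathcal P$ and every $w_i$. On the range of $P$,

$$
[S_m,G]=S_m^2-1,\qquad [P_m,G]=P_mS_m+S_m^\dagger P_m. \tag{25}
$$

No factor $r_m$ survives in these commutators. We now evaluate $\langle[H,G]\rangle$ block by block.

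*Hard-core block.* Equation (25) gives $[\nabla_i,G]=(S_{i-1}+S_i)\nabla_i$. By (22),

$$
\langle\varphi,[\mathcal T,G]\varphi\rangle=2\,\mathrm{Re}\sum_i\langle\nabla_i\varphi,(S_{i-1}+S_i)\nabla_i\varphi\rangle=4T+O(\delta E).
$$

Likewise, $a\langle\varphi,[D,G]\varphi\rangle=2ad+O(\delta E)$.

*Mixed block.* When $r_m=0$, the $m$th term of $G$ is absent. Hence

$$
[B,G]_m=-\sqrt2\big\{(S_{m-1}^\dagger+S_{m+1}^\dagger)P_mS_m+P_m(S_{m-1}^{\dagger2}+S_{m+1}^{\dagger2}-2)\big\}.
$$

Acting on $\varphi$, this is again $-2\sqrt2P_m\varphi$ up to an error controlled by (22). With (16), we obtain $2\,\mathrm{Re}\langle q,[B,G]\varphi\rangle=16ud+O(\delta E)$.

*Remaining block.* In the full space, $[\hat S_m,G]=\hat S_m^2-1+\mathbf 1_{r_m=0}$. The $V$ term is a sum of projectors $\mathbf 1_{r_m=1}$ multiplied by occupation factors. These factors are $O(1+\mathcal P)$ and commute with $G$.

So $[H,G]$ is a sum of $O(N)$ terms, each of which, or its adjoint, is bounded relative to $1+\mathcal P$. It is a bounded operator, and by (16)

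$$
|\langle q,[H,G]q\rangle|\lesssim N\|\mathcal Pq\|^2\lesssim\eta E .
$$

Adding the three blocks gives

$$
\langle[H,G]\rangle=4T+2gd+O(\delta E). \tag{26}
$$

This excludes low-lying bound states. Suppose $H\psi=E\psi$ with $|E|\le\eta/N$. Then (19) holds, and (26) is strictly positive.

Let $f=\sqrt F$, and let $\psi_R$ be $\psi$ times a smooth cutoff at $f\sim R$. Then $\|(H-E)\psi_R\|=o(1/R)$ and $\|G\psi_R\|=O(R)$ at fixed $N$. Hence

$$
\langle\psi_R,[H,G]\psi_R\rangle=2\,\mathrm{Re}\langle(H-E)\psi_R,G\psi_R\rangle\to0,
$$

which is a contradiction. Thus there is a constant $\eta_1>0$ such that **$H^-$ has no $K=0$ eigenvalue in $[-\eta_1/N,\eta_1/N]$** whenever $Nu+N^2a_-+N^4u^3\le\eta_1$.

### C. Expansion

A hop from site $j$ changes $f$ by at most $\min\{1,(2|\bar x|+1)/f\}$, where $\bar x$ is the position of the hopping atom. Its amplitude is $\sqrt{n_j(n_{j\pm1}+1)}$. The Cauchy–Schwarz inequality and the Schur test give

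$$
\|[H,f]\|+\|[H,F]f^{-1}\|\lesssim\sqrt N. \tag{27}
$$

In particular, a finite radius stays finite. Let $\rho=\|f\psi(t)\|$ and $A=\langle G\rangle/2i$. Summation by parts gives

$$
A=\mathrm{Im}\sum_i\langle\bar x_i\psi,(\hat S_{i-1}-\hat S_i)\psi\rangle .
$$

By (16) and (27), the terms containing $q$ contribute $O(\sqrt N\|q\|\rho)=O(\delta\rho\sqrt E)$ both to $A$ and to $(\rho^2)'$.

Moving atom $i$ to the right changes $F$ by $2\bar x_i+1-1/N$. The hard-core part of $(\rho^2)'$ is therefore

$$
2\,\mathrm{Im}\sum_i\big\langle(2\bar x_i+1-1/N)\varphi,\,(1+\partial_i^\dagger)\nabla_i\varphi\big\rangle .
$$

We use $\sum_i\nabla_i=0$ and (22) here, and (23) and (26) for $A'=\langle[H,G]\rangle/2$. The outcome is

$$
\begin{gathered}
(\rho^2)'=4A+O(\delta\rho\sqrt E),\qquad A'=2E-gd+O(\delta E),\\
|A|\le\rho\sqrt T+O(\delta\rho\sqrt E).
\end{gathered}\tag{28}
$$

Choose $t_0>0$ with $\rho(0)\lesssim\sqrt E\,t_0$. Since $|\rho'|\lesssim\sqrt E$, we have $\rho\lesssim\sqrt E\,t$ for $t\ge t_0$.

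As in the pseudo-conformal argument [11], consider $\Phi=\rho^2-4tA+4t^2E$. For $t\ge t_0$, Eqs. (23) and (28) give

$$
\Phi'=4t\,gd+O(\delta Et),\qquad \Phi\ge(\rho-2t\sqrt T)^2+4t^2gd-C\delta Et^2 .
$$

Consequently $(\Phi/t)'\le C\delta E$. Since $\Phi(t_0)\lesssim Et_0^2$, integration yields $\Phi\lesssim Et(t_0+\delta t)$. We insert this into the lower bound on $\Phi$ and use (23) to replace $T$ by $E$:

$$
gd(t)\lesssim E\Big(\delta+\frac{t_0}t\Big),\qquad \Big|\frac{\rho(t)}{2\sqrt E\,t}-1\Big|\lesssim\Big(\delta+\frac{t_0}t\Big)^{1/2}. \tag{29}
$$

## VI. Super-Tonks-Girardeau quench from a self-bound state

### A. State before the quench

Let $\psi_0=\varphi+q_0$ be self-bound, assume that $Nu$ is small, and put $b=V_c-V+Nu^2\lesssim u$. The symbols $T$, $d$ and $Y$ now refer to this $\varphi$.

For any state, completing the square in its $Q$ component gives

$$
\langle H^+\rangle\ge T+(a-8u-CNu^2)d\ge T-Cbd .
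$$

In particular, $H^+\ge-CbN$. Since $\psi_0$ has only negative energies, we obtain, using also (16),

$$
T\lesssim bd,\qquad \|H^+\psi_0\|^2\lesssim Nb^2d,\qquad \|q_0\|\lesssim u\sqrt d. \tag{30}
$$

Thus $\langle\mathcal C\rangle_0=d\,[1+O(Nu^2)]$ and $Y\le NT\lesssim Nbd$. From (12),

$$
\|D\varphi\|^2\le d+2\sum_{k\ne m}\|P_m\varphi\|\,\|P_m\partial_k\varphi\|\le d+2N\sqrt{NYd}\lesssim d\,(1+N^2\sqrt b).
$$

Adding the contribution $N^2\|q_0\|^2$ to $\langle\mathcal C^2\rangle_0$, we find

$$
\eta\lesssim N^2b+Nu+N^3u\sqrt b\lesssim\lambda^{1/4},
$$

where $\lambda=N^6u^2b$. This proves the last claim of Result 2.

### B. State after the quench

Now assume that $\eta$, defined by (5), is small. Because $\langle\mathcal C^2\rangle_0\ge\langle\mathcal C\rangle_0$, we have $Nu\le\eta$. Also $N^2a_-\le N^2b\le\eta$ and $N^4u^3\le\eta^2$. So the first condition in (19) holds, up to a constant factor.

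The doubly occupied component of $\psi_0$ has the wrong sign for $H^-$. It produces a small admixture of deeply bound pairs, as in the continuum [15]. We therefore split $\psi_0=\psi_1+\psi_2$, with

$$
\psi_1=\varphi+\chi,\qquad \psi_2=q_0-\chi,\qquad \chi=-(H^-_{QQ})^{-1}B\varphi .
$$

Both $\|\chi\|$ and $\|\psi_2\|$ are $O(u\sqrt d)$. Commuting $f$ through the inverse with (27) gives $\|f\chi\|\lesssim u\sqrt N\rho_0$, where $\rho_0=\|f\psi_0\|$. Hence $\|f\psi_1\|$ and $\|f\psi_2\|$ are $O(\rho_0)$.

By construction $QH^-\psi_1=0$, and

$$
H^-\psi_1=H^+_{\rm eff}\varphi+2uB^\dagger B\varphi+O(N^{3/2}u^2\sqrt d).
$$

The matrix $B^\dagger B$ has nonnegative entries and row sums at most $8D$. It connects only configurations with $D\ge1$ whose values of $D$ differ by at most one. The Schur test therefore gives $\|B^\dagger B\varphi\|\lesssim\|D\varphi\|$. With (17) and (30),

$$
N\|H^-\psi_1\|^2\lesssim N^2b^2d+N^4u^4d+Nu^2\|D\varphi\|^2\lesssim\eta\,ud. \tag{31}
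$$

Next, (12) gives $\sum_m\|\partial_{m\pm1}^\dagger P_m\varphi\|^2\le2\sqrt{NYd}\lesssim\delta^2d$. So $\|B\varphi\|^2=8d\,[1+O(\delta)]$, and

$$
\langle H^+\rangle_0=T+(a-8u)d+O(\delta ud),
$$

$$
\langle\psi_1,H^-\psi_1\rangle=T+gd+O(\delta ud).
$$

The second quantity is thus $E_*[1+O(\delta)]$, and $E_*\asymp ud$. By (31), the normalized vector $\psi_1$ satisfies (19) with $C\eta$ in place of $\eta$. Hence (29) applies to it. By (16), its multiply occupied component adds only $O(Nu^2d)$ to $\langle\mathcal C\rangle$.

For the remainder $\psi_2$, unitarity and (27) give, at all times,

$$
\langle\psi_2(t),\mathcal C\psi_2(t)\rangle\lesssim Nu^2d,\qquad \|f\psi_2(t)\|\lesssim\rho_0+\sqrt{\eta E_*}\;t .
$$

The triangle inequality now yields (7) and (8).

Finally, every eigenvalue of $H^-$ lies outside $[-\eta_1/N,\eta_1/N]$. The weight of $\psi_0$ on eigenstates is therefore at most

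$$
2N^2\|H^-\psi_1\|^2/\eta_1^2+2\|\psi_2\|^2\lesssim\eta^2,
$$

where we used (31) and $Nud\le\eta$. This completes the proof of Result 2.

### C. The ground state is a droplet

It remains to connect Result 2 with the protocol of Ref. [1], which starts from the ground state. Assume (4), small $Nu$, and $V_c-V\ge C_0Nu^2$ with $C_0$ a large constant. Let $E_n$ be the bottom of the spectrum of $H^+$ for $n\le N$ atoms.

The standard localization argument [16], applied to the regions where one gap is large, bounds the essential spectrum from below by $\min(E_{n_1}+E_{n_2})$ over $n_1+n_2=n$. Eigenfunctions below this value decay exponentially. It therefore suffices to prove $E_n<E_{n_1}+E_{n_2}$, which we do by induction.

Let $\xi_1,\xi_2\ge0$ be normalized ground states of the two clusters, with hard-core parts $\varphi_1,\varphi_2$. Their remaining parts obey $\|\mathcal P\xi_i\|^2\lesssim Nu^2$ by (16). Join the clusters across gap $m=n_1$, using the trial state

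- $\xi_1\xi_2\,\alpha^{r_m-1}$ for $r_m\ge1$, with $0<\alpha<1$;
- $u\zeta$ for $r_m=0$, where $\zeta=\sqrt2(S_{m-1}^\dagger+S_{m+1}^\dagger)\varphi_1\varphi_2$.

Let $\gamma_i$ be the expectation in $\xi_i$ of the outward hop of the atom next to the cut. As $\alpha\to1$, the quadratic form of $H^+-E_{n_1}-E_{n_2}$ on the trial state is at most

$$
\gamma_1+\gamma_2+V-u(1-CNu)\|\zeta\|^2 .
$$

Here we used $V<0$ and the sign of the hopping amplitudes.

Let $S$ shift the gap of cluster $i$ nearest the cut. Put $s_i=\langle\varphi_i,S\varphi_i\rangle\in[0,1]$, and let $p_i$ be the weight of $\varphi_i$ where that gap equals one. For a single atom, $\gamma_i=s_i=1$ and $p_i=0$. Equation (12) gives $p_i\le2(1-s_i)$, so

$$
\gamma_i\le s_i+\sqrt{2p_i}\,\|Q\xi_i\|+CNu^2\le1-\tfrac12(1-s_i)+C'Nu^2,
$$

$$
\|\zeta\|^2=4\big(\|\varphi_1\|^2\|\varphi_2\|^2+s_1s_2\big)\ge8-4\sum_i(1-s_i)-CNu^2 .
$$

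For $u\le1/8$, the form is thus at most $a-8u+CNu^2$, which is negative for large $C_0$. The ground state is an exponentially localized $N$-body bound state with negative energy, and it is self-bound in the sense of Sec. II B.

## VII. Summary

We have proved that many-body droplets of the extended Bose-Hubbard chain evaporate after an sTG quench. The statement concerns the full Hamiltonian and all times, with constants independent of $N$. The droplet has no superpartner, does not collapse, and loses all but a fraction $O(\eta^{1/4})$ of its adjacent pairs. Its expansion velocity (6) is fixed by two quantities of the initial state, the binding energy and the number of adjacent pairs.

We have also shown that self-binding sets in exactly at the two-body threshold, for all $N$ and $U>0$. This replaces the perturbative gas boundary of Ref. [1].

The dynamical result has limits. The constants and exponents are not optimized, so we make no quantitative claim at the value $U=40J$ used in Ref. [1]. We do not show that the residual fraction of pairs vanishes at fixed $\eta$. Nor do we treat $N\to\infty$ at fixed $U$, where the condition (19) fails. The dynamics in that limit remains open.
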